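\documentclass{article}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{amssymb}

\newcommand{\Wqp}{W_{\text{qp}}}
\newcommand{\zqp}{z_{\text{qp}}}
\newtheorem{theorem}{Theorem}

\title{On an elementary computation of the cohomology of the $q$-Weyl algebra and its specializations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Gerstenhaber and Giaquinto found the Hochschild cohomology of the Weyl algebra, the quantum plane, and the $q$-Weyl algebra by deformation theory. We obtain it directly, as a module over the center, by writing down bases which diagonalize a three term complex. One table handles the last two algebras for every $q\ne1$, and it gives formulas for the cocycles which appear at roots of unity.
\end{abstract}

Let $k$ be a field of characteristic zero, let $q,t\in k$ with $q\ne0$, and set
$$A=k\{x,y\}/(xy-qyx-t).$$
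For $q=t=1$ this is the Weyl algebra $W_1$. For $q\neq 1$ it is the quantum plane $\Wqp$ when $t=0$ and the $q$-Weyl algebra $W_q$ when $t=1$. We write $H^*(A)$, or $H^*$, for the Hochschild cohomology of $A$ with coefficients in itself.

Gerstenhaber and Giaquinto \cite{GG} determined $H^*$ for all three algebras, the final and hardest case being that of $W_q$ at a root of unity. They start from the Hochschild-Kostant-Rosenberg theorem for $k[x,y]$ and deform twice, following the classes by means of obstructions, brackets, jump deformations and the invariance of the Euler-Poincar\'e characteristic. None of these tools is used here. For $q\ne1$ we attach two $1$-cochains to each monomial, observe from their leading terms that they are part of a basis, and read off the cohomology (Theorem \ref{bases}). Theorems \ref{weyl}, \ref{plane} and \ref{qweyl} then recover Theorems 5, 6, 10 and 12 of \cite{GG}. The lifted cocycles, which were asked for at the end of that paper, are all explicit. As a supplement we show that at a root of unity $H^1(W_q)$ is itself free over the center.

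The vanishing theorem for $W_1$ is Sridharan's \cite{Sridharan}, and the derivations of $\Wqp$ were found by Alev and Chamarie \cite{AC}. For $H^1(W_q)$ when $q$ is not a root of unity see also \cite[Proposition 7]{BBVS}. Solotar, Su\'arez-Alvarez and Vivas \cite{SSV} treat the related quantum generalized Weyl algebras, using an infinite resolution and spectral sequences. The resolution of \S\ref{complex} is the familiar one of Koszul type, cf.\ \cite{Kassel}, \cite{Wambst}, \cite{SW}; its short proof is included. Difference operators have been used before in the Hochschild homology of such algebras, cf.\ \cite{Kassel}, \cite{RS}, and passing to leading terms is a standard device. From \cite{GG} come the ideas of comparing $W_q$ with $\Wqp$ and of testing a derivation on the center. What simplifies the computation is the choice of bases in \S\ref{diagonal}.

\section{A three term complex}\label{complex}
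Since $A$ is an Ore extension of $k[y]$, the products $y^jx^i$ form a basis. Use it to identify $A$, as a vector space, with the commutative polynomial ring $R=k[x,y]$. \emph{From now on juxtaposition denotes the product of $R$, and $*$ that of $A$.} Thus $y*x=xy$ and $x*y=qxy+t$. Put $[n]=1+q+\dots+q^{n-1}$, with $[0]=0$, and
$$D_x(x^iy^j)=[i]x^{i-1}y^j,\qquad D_y(x^iy^j)=[j]x^iy^{j-1},\qquad u=t+(q-1)xy.$$
Induction gives $x*y^n=q^nxy^n+t[n]y^{n-1}$ and $x^n*y=q^nx^ny+t[n]x^{n-1}$. As $q^n=1+(q-1)[n]$, it follows that for all $a\in R$
\begin{equation}\label{mult}
y*a=ya,\quad a*x=xa,\quad x*a=xa+uD_ya,\quad a*y=ya+uD_xa.
\end{equation}

\begin{theorem}\label{small}
As a module over the center, $H^*(A)$ is the cohomology of the complex $0\to R\to R^2\to R\to0$ with coboundaries
\begin{equation}\label{delta}
\begin{split}
\delta a&=(uD_ya,\,-uD_xa),\\
\delta(a,b)&=u(D_xa+D_yb)-(q-1)(ya+xb).
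\end{split}
\end{equation}
In particular $H^n(A)=0$ for $n>2$. A derivation $D$ corresponds to $(Dx,Dy)$, and a normalized $2$-cocycle $F$ to $F(x,y)-qF(y,x)$.
\end{theorem}
\noindent\textsc{Proof}.
Let $\Omega$ be the kernel of the multiplication $A\otimes A\to A$. Recall that $da=a\otimes1-1\otimes a$ defines the universal derivation $A\to\Omega$. The values of a derivation on $x$ and $y$ determine it, and are constrained only by the defining relation. So $\Omega$ is the bimodule generated by $dx,dy$ subject to the one relation $r=0$, where
$$r=dx*y+x*dy-q(dy*x+y*dx).$$
This gives a complex of bimodules
\begin{equation}\label{res}
0\to A\otimes A\xrightarrow{\;1\otimes1\,\mapsto\, r\;}(A\otimes A)^2\to A\otimes A\to A\to0
\end{equation}
which is exact except possibly at the first $A\otimes A$. There, write a non-zero element as $\sum a_m\otimes m$ with $m$ running over monomials. The $dx$ component of its image is $\sum \bigl(a_m\otimes ym-q(a_m*y)\otimes m\bigr)$. If $m$ has the greatest degree among those with $a_m\neq0$, then $a_m\otimes ym$ can not cancel. Hence (\ref{res}) is a free resolution.

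Taking bimodule maps into $A$ yields the coboundaries
$$a\mapsto(x*a-a*x,\;y*a-a*y),\qquad (a,b)\mapsto a*y+x*b-q(b*x+y*a),$$
and by (\ref{mult}) these are (\ref{delta}). The last assertion holds because (\ref{res}) maps to the normalized bar resolution by sending $dx,dy$ to $[x],[y]$ and the generator of the first term to $[x|y]-q[y|x]$. $\Box$

\medskip
The structure constants of $*$ are polynomials in $q$ and $t$. Differentiating the associative law therefore shows that
$$w(a,b)=q\frac{\partial}{\partial q}(a*b),\qquad z(a,b)=\frac{\partial}{\partial t}(a*b)$$
are normalized $2$-cocycles of $A$. Under Theorem \ref{small}, \emph{$w$ corresponds to $qxy$ and $z$ to $1$.}

These are the cocycles named in \cite{GG}. A cocycle depending polynomially on $t$ is called a \emph{lift} of its value at $t=0$, and similarly for $q$ and the value at $q=1$. When $t=0$ one has $x^iy^j*x^ly^n=q^{in}x^{i+l}y^{j+n}$, so there $w=x\partial_x\smile y\partial_y$. Thus $w_q$, the value of $w$ at $t=1$, is a lift of this cocycle of $\Wqp$. When $q=1$ one has $a*b\equiv ab+t\,\partial_xa\,\partial_yb\pmod{t^2}$. Thus $\zqp$, the value of $z$ at $t=0$, is a lift of the cocycle $\partial_x\smile\partial_y$ of $k[x,y]$. Cup and wedge products of derivations are cohomologous, so either may be written.

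\section{The Weyl algebra}
In this case the complex is already a familiar one.

\begin{theorem}\label{weyl}
Every tensor power of $W_1$ has $H^0=k$ and $H^n=0$ for $n>0$.
\end{theorem}
\noindent\textsc{Proof}.
If $q=t=1$ then $u=1$, $D_x=\partial_x$ and $D_y=\partial_y$. Reading $(a,b)$ as $a\,dy-b\,dx$ turns (\ref{delta}) into the polynomial de Rham complex of the plane, whose only cohomology is the constants. A tensor power of $W_1$ is resolved by the same power of (\ref{res}). Its cohomology is therefore that of a tensor power of (\ref{delta}), and the K\"unneth formula applies. $\Box$

\section{Diagonalizing the complex}\label{diagonal}
For the rest of the paper $q\ne1$. By (\ref{delta}) the center $Z=H^0$ is spanned by the monomials $x^iy^j$ with $q^i=q^j=1$. So for every $t$,
\begin{equation}\label{center}
Z=\begin{cases}k[x^N,y^N]&\text{if $q$ is a primitive $N$th root of unity,}\\ k&\text{if $q$ is not a root of unity.}\end{cases}
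\end{equation}
By (\ref{mult}), $*$ multiplication by an element of $Z$ is ordinary multiplication.

Let $E=(x,-y)$, which is the derivation $x\partial_x-y\partial_y$. To each monomial $m=x^iy^j$ attach $\alpha_m,\beta_m\in R^2$ as follows.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
\quad m=x^iy^j&\alpha_m&\beta_m&\delta\beta_m\\ \hline
q^i\ne1&\delta m&(xm,0)&q(q^i-1)xym+t[i+1]m\\
q^i=1,\ q^j\ne1&\delta m&(0,ym)&q(q^j-1)xym+t[j+1]m\\
\text{central},\ i>0&mE&(0,um/x)&0\\
\text{central},\ i=0,\ j>0&mE&(um/y,0)&0\\
m=1&E&(x,0)&t
\end{array}
$$
The last column comes from substitution in (\ref{delta}). In the third row, for instance, $[j]=0$ and $[j+1]=1$, so $D_y(um/x)=(q-1)m$ and the two terms of (\ref{delta}) cancel. Substitution also gives
$$\delta\alpha_m=0,\qquad \delta(y^n,0)=(1-q)y^{n+1},\qquad\delta(0,x^n)=(1-q)x^{n+1}.$$

\begin{theorem}\label{bases}
Let $m$ run over the central monomials. The classes of the $\alpha_m$ and $\beta_m$, with $\beta_1$ omitted if $t\ne0$, form a $k$-basis of $H^1(A)$. The classes of the $xym$, with $1$ adjoined if $t=0$, form a $k$-basis of $H^2(A)$.
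\end{theorem}
\noindent\textsc{Proof}.
The \emph{leading form} of an element of $R$ or $R^2$ is its homogeneous part of highest total degree. By induction on the degree, a family whose leading forms are a basis is itself a basis.

The leading form of $\delta m$, for non-central $m$, is $((q^j-1)xm,\,(1-q^i)ym)$. So in every row of the table the leading forms of $\alpha_m$ and $\beta_m$ are a basis of the plane spanned by $(xm,0)$ and $(0,ym)$. It follows that
\begin{equation}\label{B1}
\alpha_m,\ \beta_m\ \ (\text{all }m),\qquad (y^n,0),\ (0,x^n)\ \ (n\ge0)
\end{equation}
is a basis of $R^2$. Likewise
\begin{equation}\label{B2}
\begin{gathered}
\delta\beta_m\ \ (m\text{ not central}),\qquad \delta(y^n,0),\ \delta(0,x^n)\ \ (n\ge0),\\
xym\ \ (m\text{ central}),\qquad 1
\end{gathered}
\end{equation}
is a basis of $R$, since up to non-zero scalars its leading forms list each monomial exactly once.

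The coboundaries in $R^2$ are spanned by the $\alpha_m$ with $m$ not central. The operator $\delta:R^2\to R$ carries the $\beta_m$ with $m$ not central, the $(y^n,0)$ and the $(0,x^n)$ bijectively onto the first line of (\ref{B2}). It sends $\beta_1$ to $t\cdot1$ and annihilates all other members of (\ref{B1}). Both assertions can now be read off. $\Box$

\medskip
In these bases the parameter $t$ survives in a single matrix entry, $\delta\beta_1=t$. This accounts for the observation in \cite{GG} that $W_q$ has the cohomology of $\Wqp$ less exactly two classes: when $t\neq0$, $x\partial_x$ is no longer a cocycle and $z$ is a coboundary.

\section{The quantum plane}
Setting $t=0$ gives the following.

\begin{theorem}\label{plane}
The center $Z$ of $\Wqp$ is given by (\ref{center}), and $H^n(\Wqp)=0$ for $n>2$. The $Z$-module $H^1(\Wqp)$ is free on the classes of $x\partial_x$ and $y\partial_y$. The space $H^2(\Wqp)$ is the direct sum of the line spanned by the class of $\zqp$ and the free $Z$-module on the class of $x\partial_x\wedge y\partial_y$.
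\end{theorem}
\noindent\textsc{Proof}.
Here $u=(q-1)xy$, so for central $m$ the pair $\alpha_m,\beta_m$ spans the same plane as $m(x,0)$ and $m(0,y)$, that is, as $m\cdot x\partial_x$ and $m\cdot y\partial_y$. By \S\ref{complex}, $1$ and $qxy$ represent $\zqp$ and $x\partial_x\wedge y\partial_y$. Now apply Theorem \ref{bases}. $\Box$

\section{The $q$-Weyl algebra}
When $q$ is a primitive $N$th root of unity write $X=x^N$, $Y=y^N$, $\lambda=t/(1-q)$, and
$$\phi=\frac{\beta_X}{q-1}=(0,\;Xy-\lambda x^{N-1}),\qquad
\psi=\frac{\beta_Y}{q-1}=(Yx-\lambda y^{N-1},\;0).$$
By the table these are derivations of $A$ for every $t$. Putting $t=0$ shows that
$$\phi,\quad\psi,\quad \phi+XE,\quad\psi-YE$$
are lifts, respectively, of
$$x^Ny\partial_y,\quad y^Nx\partial_x,\quad x^Nx\partial_x,\quad y^Ny\partial_y.$$
We now take $t=1$.

\begin{theorem}\label{qweyl}
1. The center $Z$ of $W_q$ is given by (\ref{center}), $H^n(W_q)=0$ for $n>2$, and $H^2(W_q)$ is the free $Z$-module on the class of the lift $w_q$ of $x\partial_x\wedge y\partial_y$.
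2. If $q$ is not a root of unity then $H^1(W_q)$ is one-dimensional, with basis the class of $E=x\partial_x-y\partial_y$.
3. If $q$ is a primitive $N$th root of unity then $H^1(W_q)$ is generated over $Z$ by the classes of $E,\phi,\psi$, or equivalently by those of $E$ and the above lifts of $x^Nx\partial_x$ and $y^Ny\partial_y$. Restriction to the center embeds it in the free module of rank two formed by the derivations of $Z$.
\end{theorem}
\noindent\textsc{Proof}.
For central $m$ we have $\alpha_m=mE$, and if $m\neq1$ then $\beta_m$ is $(q-1)(m/X)\phi$ or $(q-1)(m/Y)\psi$. Since $w_q$ corresponds to $qxy$, Theorem \ref{bases} gives everything except the embedding.

Derivations preserve $Z$ and inner ones annihilate it, so $\rho(D)=(DX,DY)/N$ defines a $Z$-linear map $H^1\to Z^2$. Clearly $\rho(E)=(X,-Y)$. By the Leibniz rule, $\rho(\phi)$ and $\rho(\psi)$ have leading forms $(0,XY)$ and $(XY,0)$. Hence $\rho(\alpha_m)=m(X,-Y)$, while for $m\ne1$ the leading form of $\rho(\beta_m)$ is $(q-1)m(0,Y)$ or $(q-1)m(X,0)$. These forms are linearly independent over $k$, so $\rho$ is injective. $\Box$

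\medskip
The classes in the theorem do not depend on the choice of lifts, provided these are homogeneous when $x,y,t$ are given the bidegrees $(1,0),(0,1),(1,1)$. Two such lifts of $x\partial_x\wedge y\partial_y$ differ, in the complex (\ref{delta}), by a constant, which is a coboundary. Two such lifts of a derivation of bidegree $(N,0)$ differ by a multiple of $(0,x^{N-1})$, which is not a cocycle, so they are equal; similarly for bidegree $(0,N)$.

This completes the computation. The explicit formulas allow one to go a little further and identify the image of $\rho$.

\begin{theorem}\label{free}
Let $q$ be a primitive $N$th root of unity and set $f=XY-\lambda^N$. Restriction is an isomorphism from $H^1(W_q)$ onto the module of those derivations of $Z$ which preserve the ideal $(f)$. This module is free, with basis the restrictions of $\phi$ and $\psi-YE$.
\end{theorem}
\noindent\textsc{Proof}.
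One has $\phi Y=NXY-\lambda S$, where $S=\sum_{s=0}^{N-1}y^s*x^{N-1}*y^{N-1-s}$. So $S$ is central. By (\ref{mult}) it is a combination of monomials $x^iy^i$ with $i<N$, and is therefore a constant. The summands with $s>0$ are divisible by $y$, so $S$ is the constant term of $x^{N-1}*y^{N-1}$. Since $x*a\equiv tD_ya\pmod x$, this is
$$t^{N-1}[1][2]\cdots[N-1]=\lambda^{N-1}\prod_{s=1}^{N-1}(1-q^s)=N\lambda^{N-1}.$$
Thus $\rho(\phi)=(0,f)$. In the corresponding sum for $\psi X$ every summand except $x^{N-1}*y^{N-1}$ is divisible by $x$, so also $\rho(\psi)=(f,0)$. As $Ef=0$, all three generators of $H^1$ preserve $(f)$.

Conversely, suppose that $(a,b)\in Z^2$ represents a derivation preserving $(f)$, which means that $f$ divides $Ya+Xb$. After adding a multiple of $\rho(\psi-YE)=(-\lambda^N,Y^2)$ we may assume that $a=0$. Then $f$ divides $b$, so $(a,b)$ is a multiple of $\rho(\phi)$. Finally, $(0,f)$ and $(-\lambda^N,Y^2)$ are independent over $Z$. $\Box$

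\medskip
The polynomial $f$ is known from the discriminant of $W_q$ over its center, cf.\ \cite{LY}. As for the arithmetic which \cite{GG} suggested the lifts might contain, the existence of $\phi$ and $\psi$ requires only that $1+q+\dots+q^{N-1}=0$, while their action on the center reflects the identity $\prod_{s=1}^{N-1}(1-q^s)=N$.

\end{document}
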